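# Spin(9)-structures with skew torsion: linearisation, rigidity and a Calabi–Yau theorem on the Cayley plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich characterised the Spin(9)-structures that admit a connection with totally skew-symmetric torsion by a nonlinear first-order condition. The torsion then has two components, T₁ and T₂. We show that his condition becomes linear once the underlying ℝ₊·Spin(9,1)-structure is fixed. We prove that T₂ always satisfies an equation of finite type, so that the structures with T₁ = 0 depend on finitely many constants. We describe all structures with T₂ = 0 by a local potential. The compact ones with finite fundamental group correspond bijectively to the positive densities on 𝕆P² modulo E₆₍₋₂₆₎.

## 1. Introduction

All data are smooth and all manifolds are connected. Let V = ℝ¹⁶, and let I₁,…,I₉ be anticommuting symmetric involutions of V. Then 𝔰𝔬(16) = 𝔰𝔭𝔦𝔫(9) ⊕ 𝔪, where the summands are spanned by the products of two and of three distinct I_α. The intrinsic torsion Γ of a Spin(9)-structure takes values in V⊗𝔪. By [F1, F2],

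- V⊗𝔪 = P₀⊕P₁⊕P₂⊕P₃,
- V⊗𝔰𝔭𝔦𝔫(9) = P₀⊕P₁⊕P₂,
- V⊗ℝ⁹ = P₀⊕P₁ and Λ³V = P₁⊕P₂.

Here P₀ = V, P₁, P₂, P₃ are absolutely irreducible, of dimensions 16, 128, 432, 768. We say that a structure *has skew torsion* if it is preserved by a connection ∇ whose torsion T is a 3-form.

### Known results

**Friedrich's theorem** [F2]. *A Spin(9)-structure has skew torsion if and only if the P₀- and P₃-components of Γ vanish. The connection is then unique, and T = T₁+T₂ ∈ P₁⊕P₂ is identified with −2Γ.*

To my knowledge this is still the best general result on the class. It does not describe the solutions, and the examples in [F2] are homogeneous. Later structure theory treats either the different class Γ ∈ P₀ [OPPV] or parallel torsion [CS, MS].

Alesker [A] introduced the octonionic Hessian. Alesker and Gordon [AG] proved a local potential lemma for it, and a Calabi–Yau theorem on compact Spin(9)-affine manifolds, which are flat. Pluripotential theory and Dirichlet problems on flat backgrounds are developed in [W, MWZ]. Potentials for the quaternionic geometries with torsion appear in [PS, BS].

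### New results

Let ℋ = span(1,I₁,…,I₉), a copy of the octonionic Hermitian 2×2 matrices. For h = h₀+Σh_αI_α put

$$\bar h=h_0-\sum h_\alpha I_\alpha,\qquad \det h=h\bar h=h_0^2-\sum h_\alpha^2 .$$

The real 16×16 determinant of h is (det h)⁸. Let ℋ₊ be the cone of positive definite elements. Write Hf for the orthogonal projection of the Hessian of a function f onto ℋ. On V this is the octonionic Hessian, up to a constant.

The group G₀ = Spin(9)·exp ℋ = ℝ₊·Spin(9,1) preserves ℋ as a space of bilinear forms, and ℋ₊ = G₀/Spin(9). So a Spin(9)-structure is a pair (Q,g), where Q is a G₀-structure and g is a *compatible* metric, meaning one that is ℋ₊-valued in the frames of Q.

**Theorem A (linearisation).** *Let Q be any G₀-structure. The condition that (Q,g) has skew torsion is a homogeneous linear system, namely (3) below, for*

$$\hat g=g\otimes \mathrm{vol}_g^{1/4}.$$

*In particular, if (Q,g₁) and (Q,g₂) have skew torsion, then so does the structure defined by ĝ = ĝ₁+ĝ₂.*

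**Theorem B (rigidity).** *Consider any Spin(9)-structure with skew torsion, and let R be the curvature of ∇.*

1. *If T₂, ∇T₂, …, ∇⁸T₂ vanish at one point, then T₂ ≡ 0.*
2. *If T₁ ≡ 0, then the structure is real analytic in normal coordinates. Its germ at a point is determined up to isomorphism by the values of R, T, ∇T, …, ∇⁸T there.*

**Theorem C (potentials).** *A Spin(9)-structure has skew torsion with T₂ ≡ 0 if and only if it is locally isomorphic to the constant G₀-structure on an open subset of V with a metric*

$$g=(\det Hf)^{-1/3}\,Hf ,$$

*where f is an arbitrary function with Hf > 0.*

Let (Q₀,g₀) be the standard structure on 𝕆P² = F₄/Spin(9), with sectional curvature in [1,4]. On 𝕆P² we form H and det using g₀.

**Theorem D (global classification).**

1. *For every positive density μ on 𝕆P² there is exactly one compatible metric g such that (Q₀,g) has skew torsion and vol_g = μ. It has T₂ ≡ 0, and g = (det h)^{−1/3}h with h = 6u−Hu for a unique function u.*
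2. *Every Spin(9)-structure with skew torsion and T₂ ≡ 0 on a compact manifold with finite fundamental group is isomorphic to one of these. Two of them are isomorphic if and only if their densities lie in the same E₆₍₋₂₆₎-orbit.*

Thus 𝕆P² carries an infinite-dimensional family of non-isomorphic structures with skew torsion. By Theorem B, part 2 only needs the 8-jet of T₂ to vanish at one point.

**Theorem E (deformations).**

1. *On a compact quotient of the Cayley hyperbolic plane, every Spin(9)-structure with skew torsion that is sufficiently C¹-close to the standard one has T₂ ≡ 0.*
2. *On 𝕆P² this fails. The standard structure lies on an analytic curve of structures with skew torsion such that T₂ ≢ 0 for all small t ≠ 0.*

The structures with both T₁ and T₂ nonzero are not classified here.

## 2. Algebra

The products of at most four distinct I_α form an orthogonal basis of End V. Write B = B₀+…+B₄ accordingly. On these five summands, transposition acts by +,+,−,−,+, and the map B ↦ ΣI_αBI_α acts by 9, −7, 5, −3, 1.

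For symmetric B this gives ΣI_αBI_α − B = 8B₀−8B₁. Take B = xxᵀ and apply both sides to x. With q_α(x) = ⟨I_αx,x⟩ we obtain the Fierz identity

$$\sum q_\alpha(x)I_\alpha x=|x|^2x. \tag{1}$$

Define ℰ: V\*⊗ℋ → V by ℰ(λ⊗h) = h̄λ. Since h̄ = (det h)h⁻¹ for invertible h, the kernel of ℰ is G₀-invariant. If A = a⊗1+Σψ_α⊗I_α, then ℰ(A) = a−ΣI_αψ_α. By (1) and polarisation,

$$\mathcal E\circ(\mathrm{id}\otimes \mathrm{pr}_{\mathcal H})=0\quad\text{on } S^3V^*. \tag{2}$$

For A ∈ V\*⊗End V put ∂A(X,Y) = A_XY−A_YX. The map ∂ is an isomorphism from V\*⊗𝔰𝔬(16) onto Λ²V\*⊗V. For τ ∈ Λ²V\*⊗V, let [τ] ∈ V⊗𝔪 be its class modulo ∂(V\*⊗𝔰𝔭𝔦𝔫(9)). Up to sign, Γ is the class of the torsion of any Spin(9)-connection.

**Lemma 1.** *The map A ↦ [∂A] sends V\*⊗ℋ onto P₀⊕P₁. For A = a⊗1+Σψ_α⊗I_α, the P₀-component of [∂A] is a fixed nonzero multiple of 3a−ΣI_αψ_α.*

*Proof.* The image lies in P₀⊕P₁ because V\*⊗ℋ = 2P₀⊕P₁. The expression λ(X)hY+λ(Y)hX−⟨hX,Y⟩λ is symmetric in X and Y. Hence [∂(λ⊗h)] is, up to sign, the map

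$$\rho(\lambda\otimes h):X\mapsto \mathrm{pr}_{\mathfrak m}(\lambda\wedge hX).$$

A nonzero element of 𝔰𝔭𝔦𝔫(9) has eigenvalues (i/2)(±t₁±t₂±t₃±t₄), so it has rank at least 8. Therefore pr_𝔪(x∧y) ≠ 0 for independent x and y. In particular ρ(λ⊗1) ≠ 0 for λ ≠ 0.

Let L_± be the ±1-eigenspaces of I₁. If ρ vanished on P₁, Schur's lemma would give ρ(λ⊗I₁) = cρ(I₁λ⊗1) for a constant c. Take 0 ≠ λ ∈ L₊. Evaluation on L₊ gives c = 1, and evaluation on L₋ gives c = −1. This contradiction proves surjectivity.

The P₀-component has the form c₁a+c₂ΣI_αψ_α with c₁ ≠ 0. To find c₂, consider

$$S_XY=\lambda(X)Y+\lambda(Y)X-\tfrac12\langle X,Y\rangle\lambda-\tfrac12\sum\langle I_\alpha X,Y\rangle I_\alpha\lambda .$$

Clearly ∂S = 0. With B = Xλᵀ we have

$$S_X=\lambda(X)+B-\tfrac12\Big(B^T+\sum I_\alpha B^TI_\alpha\Big)=\lambda(X)-4B_0+4B_1+4B_2 .$$

Here B₀ = λ(X)/16, B₁ = Σ⟨I_αλ,X⟩I_α/16 and B₂ ∈ 𝔰𝔭𝔦𝔫(9). Thus A = 3λ⊗1+ΣI_αλ⊗I_α satisfies [∂A] = 0, and so 3c₁+9c₂ = 0. ∎

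The Lie algebra of G₀ is 𝔤₀ = 𝔰𝔭𝔦𝔫(9)⊕ℋ. By complete reducibility, ∂(V\*⊗𝔤₀) has a G₀-invariant complement 𝒲 in Λ²V\*⊗V. Lemma 1 shows that τ ↦ [τ] maps 𝒲 isomorphically onto P₂⊕P₃.

As a Spin(9,1)-module, ℋ is the vector representation, and there is a standard isomorphism Λ²V\* ≅ Λ³ℋ. So we may regard τ as an element of Λ³ℋ⊗V. Let U be the component of (Λ⁴ℋ⊗V)^ℂ of top highest weight, and define the bilinear map

$$Z(h,\tau)=\mathrm{pr}_U(h\wedge\tau).$$

The condition Z(h,τ) = 0 is G₀-invariant.

**Lemma 2.** *Z(1,τ) = 0 if and only if the P₃-component of [τ] vanishes.*

*Proof.* The map Z is nonzero and Spin(9,1)-equivariant, and the orbit of 1 spans ℋ. So Z(1,·) is a nonzero Spin(9)-map.

The highest weight of U is (3/2,3/2,3/2,3/2,±1/2). By the interlacing branching rule, its restriction to Spin(9) has two components. Their highest weights are (3/2,3/2,3/2,3/2) and (3/2,3/2,3/2,1/2), and their dimensions are 672 and 768. Since Λ²V\*⊗V = 2P₀⊕2P₁⊕2P₂⊕P₃, the map Z(1,·) kills every summand except P₃ and is injective on P₃. ∎

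## 3. Proof of Theorem A

Choose a G₀-connection D on Q whose torsion W takes values in 𝒲. Such connections exist by the definition of 𝒲, and W depends only on Q. We show that (Q,g) has skew torsion if and only if

$$\mathcal E(D\hat g)=0,\qquad Z(\hat g,W)=0. \tag{3}$$

Both equations are independent of the frame of Q in which they are evaluated, and both are linear in ĝ.

Work in a frame adapted to (Q,g), and write D_Xg = g(A_X·,·) with A = a⊗1+Σψ_α⊗I_α. Then D+½A is a Spin(9)-connection, so

$$\pm\Gamma=[W]+\tfrac12[\partial A]. \tag{4}$$

The first term lies in P₂⊕P₃ and the second in P₀⊕P₁. By Lemma 2, the P₃-component vanishes exactly when Z(ĝ,W) = 0.

Next, D vol_g = ½ tr A ⊗ vol_g = 8a⊗vol_g. So Dĝ is represented by A+2a⊗1, and

$$\mathcal E(D\hat g)=3a-\sum I_\alpha\psi_\alpha .$$

By Lemma 1 this vanishes exactly when the P₀-component does. Friedrich's theorem now gives (3).

Finally, in an arbitrary frame of Q, ĝ is represented by h, where

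$$h=(\det g)\,g,\qquad g=(\det h)^{-1/3}h,\qquad \mathrm{vol}_g=(\det h)^{4/3}. \tag{5}$$

So g ↦ ĝ is a bijection onto the positive sections, and the superposition statement follows. ∎

Equation (4) also shows that, for a structure with skew torsion, **T₂ and W have the same zeros**.

## 4. Proof of Theorem B

In this section modules are complexified and tensors are extended complex-linearly. Use the maximal torus generated by I₁I₂, I₃I₄, I₅I₆, I₇I₈. Let ξ, η, ζ ∈ V be weight vectors of weights

$$\tfrac12(1,1,1,1),\qquad \tfrac12(1,1,1,-1),\qquad \tfrac12(1,1,-1,1).$$

Their span is Borel-invariant, so w = ξ∧η∧ζ is a highest weight vector, of weight (3/2,3/2,1/2,1/2). This is not a weight of V⊗ℝ⁹, hence w generates P₂ ⊂ Λ³V. Let C ⊂ V⊗P₂ be the submodule generated by ξ⊗w.

**Lemma 3.** *For every structure with skew torsion, ∇T₂ vanishes on C.*

*Proof.* Let R^g be the Riemannian curvature. From ∇ = ∇^g+½T we get

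$$R(X,Y,X',Y')=\tfrac12(\nabla_XT)(Y,X',Y')-\tfrac12(\nabla_YT)(X,X',Y')+K(X,Y,X',Y'),$$

where

$$\begin{aligned}K(X,Y,X',Y')={}&R^g(X,Y,X',Y')+\tfrac12\langle T(X,Y),T(X',Y')\rangle\\&+\tfrac14\langle T(Y,X'),T(X,Y')\rangle+\tfrac14\langle T(X',X),T(Y,Y')\rangle .\end{aligned}$$

The tensor K is symmetric under exchange of the two pairs.

The bivectors ξ∧η and ξ∧ζ have weights (1,1,1,0) and (1,1,0,1). These are not weights of 𝔰𝔭𝔦𝔫(9), so both bivectors lie in 𝔪. Since R takes values in 𝔰𝔭𝔦𝔫(9), in every adapted frame

$$0=R(\xi,\zeta,\xi,\eta)-R(\xi,\eta,\xi,\zeta)=(\nabla_\xi T)(\xi,\eta,\zeta).$$

Only T₂ pairs with w. Varying the frame proves the lemma. ∎

Equations of this kind are expected to have finite type; compare [BCEG]. The next lemma proves this with an explicit order.

**Lemma 4.** *The multiplication map S⁸V⊗C → S⁹V⊗P₂ is onto.*

*Proof.* Let N ⊂ S(V)⊗P₂ be the S(V)-submodule generated by C. It is Spin(9,ℂ)-invariant. If ξᵏ⊗y ∈ N and b ∈ 𝔰𝔭𝔦𝔫(9), then

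$$\xi^{k+1}\otimes by=\xi\cdot b(\xi^k\otimes y)-k(b\xi)\cdot(\xi^k\otimes y)\in N.$$

Hence ξ⁵⊗𝒰₄w ⊂ N, where 𝒰₄ is the part of the enveloping algebra of degree at most 4.

Let f and f′ be root vectors for −(1,1,0,0) and −(0,0,1,1). They belong to commuting copies of 𝔰𝔩₂, for which w has highest weights 3 and 1. So f³f′w ≠ 0, and it is a lowest weight vector of P₂. The space 𝒰₄w is Borel-invariant and contains this vector, so it equals P₂. Therefore x⁵⊗P₂ ⊂ N for every x in the orbit 𝒪 = Spin(9,ℂ)ξ.

The tangent space of 𝒪 at ξ contains all weight vectors with at most two minus signs. At a lowest weight vector it contains all those with at least two. Hence 𝒪+𝒪 contains an open set, and the powers (x+y)⁹ with x,y ∈ 𝒪 span S⁹V. Each term in the expansion of (x+y)⁹ is divisible by x⁵ or by y⁵. ∎

Let F be any section of the P₂-bundle with ∇F|_C = 0. Then ∇⁹F vanishes on V^{⊗8}⊗C. By Lemma 4, ∇⁹F is a universal linear function of its skew-symmetrisations in adjacent derivative slots. The Ricci identity therefore gives

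$$\nabla^9F=\sum_{i+j=7}\big(\nabla^iR*\nabla^jF+\nabla^iT*\nabla^{j+1}F\big), \tag{6}$$

where ∗ denotes universal bilinear maps. So (F,∇F,…,∇⁸F) satisfies a homogeneous linear ODE along every curve. Taking F = T₂ proves part 1.

For part 2 we use the following fact [Al, BG]: the algebraic curvature tensors with values in 𝔰𝔭𝔦𝔫(9) are the multiples of the curvature tensor R₀ of 𝕆P². Since R₀ is Einstein with nonzero scalar curvature, λ⊗R₀ satisfies the second Bianchi identity only when λ = 0.

Consequently an element of V⊗Λ²V⊗𝔰𝔭𝔦𝔫(9) is determined linearly by its first and second Bianchi sums. The Bianchi identities with torsion then express ∇R as a universal polynomial in R, T, ∇T, ∇²T. By induction, ∇ⁱR is a universal polynomial in R, T, …, ∇^{i+1}T.

Now suppose T = T₂. On the adapted frame bundle let e₁,…,e₅₂ be the standard horizontal and fundamental vector fields, and put j = (R,T,…,∇⁸T). By (6) and the previous paragraph,

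$$e_a(j)=p_a(j),\qquad [e_a,e_b]=\sum_d c_{ab}^d(j)\,e_d ,$$

with universal polynomials p_a and c_{ab}^d.

Use the coordinates x ↦ exp(Σxᵃe_a)(p) about a frame p, and let θ(x) be the matrix of the dual coframe. Then j(tx) and Θ(t) = tθ(tx) satisfy

$$\frac{dj}{dt}=\sum x^ap_a(j),\qquad \frac{d\Theta}{dt}=\mathrm{id}-c(j)(x,\Theta\,\cdot),\qquad \Theta(0)=0 .$$

So θ is analytic and is determined by j(p). Restricting to horizontal x gives normal coordinates on the manifold together with an adapted coframe. This proves part 2. ∎

## 5. Proof of Theorem C

We use the following classical result [O; ČS, §§1.5, 3.1, 3.3, 4.1].

**Flatness theorem.** *The structure Q₀ on 𝕆P² = E₆₍₋₂₆₎/P is E₆₍₋₂₆₎-invariant, and it is the constant structure on the open cell V. Every G₀-structure with W ≡ 0 is locally isomorphic to Q₀. Every isomorphism between connected open subsets of (𝕆P²,Q₀) is the restriction of a unique element of E₆₍₋₂₆₎.*

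This is the theory of |1|-graded geometries for 𝔢₆₍₋₂₆₎ = V⊕𝔤₀⊕V\*. By Kostant's theorem, H²(V,𝔢₆) has a single component, which lies in Λ²V\*⊗V. So W is the entire harmonic curvature.

Thus, when T₂ ≡ 0, we may take Q to be constant and D to be the coordinate derivative. Conversely, the constant structure has W = 0. By (3) and (5), Theorem C reduces to the next lemma. It is the local potential lemma of [AG]; we give a proof in our notation.

**Lemma 5.** *An ℋ-valued function h satisfies grad h₀ = ΣI_α grad h_α if and only if locally h = Hf.*

*Proof.* Put Δ_α = div∘I_α∘grad, so that 16Hf = Δf+Σ(Δ_αf)I_α. Every Hf solves the equation, by (2).

For the converse, solve Δf = 16h₀ locally and subtract Hf. This reduces us to h₀ = 0 and

$$\sum I_\alpha\,\mathrm{grad}\,h_\alpha=0. \tag{7}$$

Products of two or three distinct I_α are skew. Applying div∘I_β and div∘I_βI_γ to (7) therefore gives Δh_β = 0 and Δ_βh_γ = Δ_γh_β. In particular h is analytic.

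Suppose first that h is a homogeneous polynomial of degree k, and put f = Σq_αh_α. Using (7) and the two identities just obtained,

$$\Delta f=4\Big\langle x,\sum I_\alpha\mathrm{grad}\,h_\alpha\Big\rangle=0,$$

$$\Delta_\beta f=32h_\beta+4\sum_\alpha\langle x,I_\alpha I_\beta\,\mathrm{grad}\,h_\alpha\rangle+\sum_\alpha q_\alpha\Delta_\beta h_\alpha=\Lambda_kh_\beta ,$$

where Λ_k = 32+8k+Σq_αΔ_α. Since Hf solves (7), Λ_k preserves the finite-dimensional space of solutions of degree k.

For the Fischer product ⟨p,p′⟩ = (p(∂)p′)(0), multiplication by q_α is adjoint to Δ_α. Hence Λ_k ≥ 32. It follows that f_k = 16Σq_αΛ_k⁻¹h_α satisfies Hf_k = h.

Apply this to each term of the Taylor series of a general solution. On homogeneous polynomials of degree k, the Fischer norm divided by √(k!) agrees with the supremum norm on the complex unit ball up to factors exponential in k. So Σf_k converges near the origin, and its sum is a potential. ∎

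## 6. Proof of Theorem D

In this section ∇ is the Levi-Civita connection of g₀. Its curvature operator is a multiple of the projection onto 𝔰𝔭𝔦𝔫(9). In our normalisation,

$$R(X,Y)=\sum_{\alpha<\beta}\langle I_\alpha I_\beta Y,X\rangle I_\alpha I_\beta . \tag{8}$$

Take D = ∇ in (3). The structures (Q₀,g) with skew torsion then correspond, through (5), to the positive sections h of the ℋ-bundle with ℰ(∇h) = 0. They all have T₂ ≡ 0. Put 𝒟u = 6u−Hu.

**Lemma 6.** *On 𝕆P², ℰ(∇h) = 0 if and only if h = 𝒟u for a function u. This function is unique.*

*Proof.* By (2), the Ricci identity and Schur's lemma, ℰ(∇Hu) = c grad u for a constant c. To find c, take u = |x|²/2 in normal coordinates and use a radially parallel frame. Then ∇²u = 1−⅓R_x+O(|x|³), where R_x = R(·,x)x.

Each I_γ commutes with 28 of the I_αI_β and anticommutes with the other 8. So (8) gives tr R_x = 36|x|² and tr(I_γR_x) = 20q_γ. Hence

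$$16Hu=16-12|x|^2-\tfrac{20}3\sum q_\alpha I_\alpha+O(|x|^3),$$

and 16ℰ(∇Hu) = −24x+120x+O(|x|²). Thus c = 6, and ℰ(∇𝒟u) = 0 for every u.

Conversely, let ℰ(∇h) = 0. There is a unique u with 6u−Δu/16 = h₀, where Δ = tr∇². Put k = h−𝒟u = Σk_αI_α and write ∇k = Σψ_α⊗I_α. Then ΣI_αψ_α = 0, so

$$0=\int\sum|\psi_\alpha|^2+\int\sum_{\alpha\ne\beta}\langle I_\beta I_\alpha\psi_\alpha,\psi_\beta\rangle .$$

Integrate the second term by parts, using that I_βI_α is skew. With (8) and an orthonormal frame (e_i), it becomes

$$-\frac12\int\sum_{\alpha\neq\beta}\sum_{i,j}\langle I_\beta I_\alpha e_i,e_j\rangle\,[R(e_j,e_i),k]_\alpha\,k_\beta=-8\int\sum_{\alpha\ne\beta}[I_\beta I_\alpha,k]_\alpha\,k_\beta=128\int\sum k_\beta^2 .$$

The last step uses [I_βI_α,k]_α = −2k_β. Therefore k = 0. ∎

Put Φ = √det on ℋ₊ and φ = (μ/vol_{g₀})^{3/8}. By (5) and Lemma 6, part 1 of Theorem D is the following statement.

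**Proposition 7.** *For every function φ > 0 on 𝕆P² there is a unique u with 𝒟u > 0 and Φ(𝒟u) = φ.*

*Proof.* The reverse Cauchy–Schwarz inequality gives, for h ∈ ℋ₊,

$$\Phi(h)=\min\{\tfrac1{16}\mathrm{tr}(kh):\ k\in\mathcal H_+,\ \det k=1\}, \tag{9}$$

with the minimum attained at k = h̄/Φ(h). At a solution u, let k be the minimiser for h = 𝒟u. The linearised operator is

$$Lv=\tfrac1{16}\mathrm{tr}(k\,\mathcal Dv)=6k_0v-\tfrac1{16}\mathrm{tr}(k\nabla^2v),\qquad k_0\ge1 .$$

It is elliptic, and by the maximum principle Lv ≥ 0 implies v ≥ 0. In particular L: C^{2,δ} → C^δ is invertible. Moreover Lu = φ, and Lv ≥ Φ(𝒟v) whenever 𝒟v > 0.

*Uniqueness.* If v is another solution, then L(v−u) ≥ 0, so v ≥ u. By symmetry v = u.

*C⁰ estimate.* At a minimum of u, taking k = 1 in (9) gives φ ≤ 6u−Δu/16 ≤ 6u. So u > 0 everywhere. At a maximum, φ = Lu ≥ 6u. Hence min φ ≤ 6u ≤ max φ.

*C² estimate.* We differentiate along a transitive group, a device familiar from Bedford and Taylor [BT]. Let a be a Killing field in a fixed bounded subset of 𝔣₄, with flow a_s. Since 𝒟 and Φ are F₄-invariant,

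$$L(u\circ a_s)\ge\Phi(\mathcal D(u\circ a_s))=\varphi\circ a_s ,$$

with equality at s = 0. Taking second derivatives at s = 0 gives

$$L(a^2u)\ge a^2\varphi\ge-c_1\varphi=-c_1Lu,$$

where c₁ depends only on ‖φ‖_{C²} and min φ. Hence a²u ≥ −c₁u.

Every unit speed geodesic is an orbit of a Killing field of one fixed norm. So ∇²u is uniformly bounded below. Also Δu < 96u, because tr 𝒟u > 0. Together these bound ‖u‖_{C²}.

*Higher estimates.* Now 𝒟u is bounded and its determinant is bounded below. So it stays in a compact subset of ℋ₊, and so does the minimiser k. Restricting the minimum in (9) to a compact set of k turns the equation into a uniformly elliptic Bellman equation with smooth coefficients. The Evans–Krylov theorem [CC, Chapters 6 and 8] gives a uniform C^{2,δ} bound for some δ > 0. Schauder estimates then bound all derivatives.

*Existence.* Consider φ_t = 6(1−t)+tφ for 0 ≤ t ≤ 1. At t = 0 the function u = 1 is a solution. The set of t for which a smooth solution exists is open, by the invertibility of L and elliptic regularity. It is closed by the estimates above. So it contains t = 1. ∎

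For part 2, let M be as stated. Then W ≡ 0. By the flatness theorem, the universal cover of M has a developing map to 𝕆P², which is a local isomorphism of G₀-structures. The cover is compact and 𝕆P² is simply connected, so this map is a diffeomorphism.

The deck transformations become elements of the connected group E₆₍₋₂₆₎. They have Lefschetz number χ(𝕆P²) = 3, so they have fixed points and are trivial. Thus (M,Q) ≅ (𝕆P²,Q₀), and part 1 applies.

An isomorphism between two of these structures preserves Q₀, so it lies in E₆₍₋₂₆₎, and it matches the densities. Conversely, an element of E₆₍₋₂₆₎ that matches the densities matches the metrics, by the uniqueness in part 1. ∎

## 7. Proof of Theorem E

### The hyperbolic case

Let M = Λ\G/Spin(9), where G = F₄₍₋₂₀₎ and Λ is a torsion-free cocompact lattice. On sections of the P₂-bundle put 𝒫F = ∇F|_C.

By (6), the kernel of 𝒫 on G/Spin(9) is a finite-dimensional representation of G. A Λ-invariant element F has compact G-orbit, so it generates a bounded representation. Since G is noncompact and simple, this representation is trivial. The value of F at the origin is then a Spin(9)-fixed vector of P₂, so F = 0. Hence 𝒫 is injective on M.

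The symbol of 𝒫 is also injective. Indeed, if x⊗F annihilates C, then x⁹⊗F annihilates S⁹V⊗P₂ by Lemma 4, so x = 0 or F = 0. The elliptic estimate therefore takes the form

$$\|F\|_{W^{1,2}}\le c\,\|\mathcal PF\|_{L^2}.$$

A C¹-close structure is the image of the standard one under a bundle automorphism of TM that is C¹-close to the identity. Use this automorphism to identify the associated bundles. If the new structure has skew torsion, its connection depends continuously on its 1-jet. So the coefficients of its operator 𝒫′ are uniformly close to those of 𝒫, and the estimate shows that 𝒫′ is injective. By Lemma 3, 𝒫′T₂ = 0. Hence T₂ ≡ 0.

### The projective case

We use the frames of the Yang–Baxter deformation of sigma models [K, DMV]. Let J be the real skew endomorphism of 𝔣₄ that is 0 on a Cartan subalgebra, i on the positive root spaces and −i on the negative ones. Checking on these subspaces gives

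$$[Ja,Jb]-J([Ja,b]+[a,Jb])=[a,b].$$

For r = tJ and A = 1+r it follows that

$$[Aa,Ab]-A([Aa,b]+[a,Ab])=(t^2-1)[a,b]-2r[a,b]. \tag{10}$$

At x ∈ 𝕆P² write 𝔣₄ = 𝔨⊕𝔭, with 𝔨 ≅ 𝔰𝔭𝔦𝔫(9) the isotropy algebra and 𝔭 = T_x𝕆P². All brackets below are pointwise brackets in 𝔣₄. For a ∈ 𝔭 write Aa = σa+νa, with σa ∈ 𝔭 and νa ∈ 𝔨. The endomorphism σ is the identity plus a skew map, so it is invertible. Apply it to the standard adapted frames. This gives an analytic curve of Spin(9)-structures, which is standard at t = 0.

Let ∇⁰ be the Levi-Civita connection of g₀. Parallel transport along geodesics is given by transvections, so

$$(\nabla^0_X\sigma)b=(r[X,b])_{\mathfrak p}-[X,\nu b].$$

The connection σ∇⁰σ⁻¹ preserves the new structure. Its torsion on (σa,σb) is (∇⁰_{σb}σ)a−(∇⁰_{σa}σ)b. By the 𝔭-component of (10), this equals

$$\sigma([\nu a,b]+[a,\nu b])-2(r[a,b])_{\mathfrak p}.$$

Put κ = 2ν(σᵀ)⁻¹: 𝔭 → 𝔨, and define

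$$\nabla_{\sigma a}(\sigma b)=\sigma\big(\nabla^0_{\sigma a}b+[(\kappa-\nu)a,b]\big).$$

This connection also preserves the new structure. Since r is skew, −2⟨σ⁻¹(r[a,b])_𝔭,c⟩ = ⟨κc,[a,b]⟩. So the torsion of ∇, lowered with the new metric, is

$$T(\sigma a,\sigma b,\sigma c)=\langle\kappa a,[b,c]\rangle+\langle\kappa b,[c,a]\rangle+\langle\kappa c,[a,b]\rangle .$$

This is a 3-form.

It remains to show T₂ ≢ 0. At the base point, ξ, η, ζ are root vectors of 𝔣₄, with [ξ,η] = [ξ,ζ] = 0 and [η,ζ] ≠ 0. In the adapted frame determined by γ ∈ F₄,

$$T(w)=2t\,\langle J\,\mathrm{Ad}_\gamma\xi,\ \mathrm{Ad}_\gamma[\eta,\zeta]\rangle+O(t^2).$$

The module Λ²𝔣₄ is the sum of ad 𝔣₄ and an irreducible module of dimension 1274. The weight of ξ∧[η,ζ] is not a weight of 𝔣₄, so its translates span the latter module. If the coefficient of t vanished for every γ, then J would lie in ad 𝔣₄. But J is not a derivation, since it acts by i on all positive root spaces. So at some point T₂ ≠ 0 for all small t ≠ 0. ∎

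## 8. Examples

**A compact example with infinite fundamental group.** On V∖{0} take f = −|x|⁻⁴. Then Hf = |x|⁻⁶(4−3Π), where Π = ½(1+|x|⁻²Σq_αI_α) is an orthogonal projection by (1). Theorem C gives the metric 4^{−1/3}|x|⁻²(4−3Π). It is invariant under dilations, so the structure descends to S¹×S¹⁵. Hence the assumption on the fundamental group in Theorem D cannot be dropped.

**Free functions with T₂ ≠ 0.** On SU(3)×SU(3) choose a left-invariant frame, orthonormal for a bi-invariant metric, that identifies the two Lie algebras with L₊ and L₋. Let D be the connection that makes this frame parallel. Let h equal φ(x) on L₊ and ψ(y) on L₋, where φ and ψ are arbitrary positive functions on the two factors. Then ℰ(Dh) = 0.

For g = (det h)^{−1/3}h, the torsion of D is a nonzero 3-form τ ∈ Λ³L₊⊕Λ³L₋. Formula (4) holds with τ in place of W. So the structure has skew torsion, and T₂ is the P₂-component of τ.

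This component is nowhere zero. The spaces Λ³L_± are inequivalent irreducible modules of the stabiliser Spin(8) of I₁. Neither is orthogonal to P₂, because ξ, η, ζ lie in one eigenspace of I₁I₂, and that eigenspace projects isomorphically onto each L_±^ℂ. So the projection of Λ³L₊⊕Λ³L₋ to P₂ is injective. Thus free functions also occur outside the class of Theorem C.

## References

[A] S. Alesker, *Plurisubharmonic functions on the octonionic plane and Spin(9)-invariant valuations on convex sets*, J. Geom. Anal. 18 (2008).

[AG] S. Alesker, P. Gordon, *Octonionic Calabi–Yau theorem*, arXiv:2212.07857.

[Al] D. Alekseevskii, *Riemannian spaces with exceptional holonomy groups*, Funct. Anal. Appl. 2 (1968).

[BCEG] T. Branson, A. Čap, M. Eastwood, A. R. Gover, *Prolongations of geometric overdetermined systems*, Internat. J. Math. 17 (2006).

[BG] R. Brown, A. Gray, *Riemannian manifolds with holonomy group Spin(9)*, in: Differential Geometry (in honor of K. Yano), 1972.

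[BS] B. Banos, A. Swann, *Potentials for hyper-Kähler metrics with torsion*, arXiv:math/0402366.

[BT] E. Bedford, B. A. Taylor, *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. 37 (1976).

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.

[ČS] A. Čap, J. Slovák, *Parabolic Geometries I*, AMS, 2009.

[CS] R. Cleyton, A. Swann, *Einstein metrics via intrinsic or parallel torsion*, Math. Z. 247 (2004).

[DMV] F. Delduc, M. Magro, B. Vicedo, *On classical q-deformations of integrable σ-models*, JHEP 11 (2013) 192.

[F1] Th. Friedrich, *Weak Spin(9)-structures on 16-dimensional Riemannian manifolds*, arXiv:math/9912112.

[F2] Th. Friedrich, *Spin(9)-structures and connections with totally skew-symmetric torsion*, arXiv:math/0201263.

[K] C. Klimčík, *Yang–Baxter σ-models and dS/AdS T-duality*, JHEP 12 (2002) 051.

[MS] A. Moroianu, P. Schwahn, *Geometries with parallel, skew-symmetric and closed torsion*, arXiv:2605.13227.

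[MWZ] X.-N. Ma, W. Wu, J. Zhu, *Dirichlet problems and Green functions for the octonionic Monge–Ampère equation*, arXiv:2611.20014.

[O] T. Ochiai, *Geometry associated with semisimple flat homogeneous spaces*, Trans. Amer. Math. Soc. 152 (1970).

[OPPV] L. Ornea, M. Parton, P. Piccinni, V. Vuletescu, *Spin(9) geometry of the octonionic Hopf fibration*, arXiv:1208.0899.

[PS] Y. S. Poon, A. Swann, *Superconformal symmetry and hyperKähler manifolds with torsion*, arXiv:math/0111276.

[W] W. Wang, *On octonionic Monge–Ampère equation and pluripotential theory associated to octonionic plurisubharmonic functions of two variables*, arXiv:2601.08437.
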